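\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\RGMIS}{\operatorname{RGMIS}}
\newcommand{\Explore}{\mathsf{Explore}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}

\title{Tight Bounds for Random-Greedy MIS and\\ Constant-Factor Metric Steiner Forest in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study two estimation problems in the adjacency/distance matrix query model. Mahabadi and Tarnawski (2026) showed how to $(1+\eps)$-approximate the size of a random-greedy maximal independent set (MIS) in $\tO(n^{4/3}/\eps^2)$ time. We prove that the right bound is $\widetilde\Theta(\min\{n^2,(n/\eps)^{4/3}\})$. The upper bound retunes their algorithm, and the lower bound applies to every algorithm whose greedy order is uniformly random.

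For metric Steiner Forest with $k$ demand pairs, the same authors estimated the optimal cost within a factor $O(\log k)$ in $\tO(k)$ time, and asked whether a constant factor is possible in sublinear time. Our main result is an $O(1)$-approximation that still runs in $\tO(k)$ time.
\end{abstract}

\section{Introduction}

A sublinear time algorithm has to draw conclusions about an input of which it sees only a small part. Throughout this paper the input is an $n\times n$ matrix, either the adjacency matrix of a graph or the distance matrix of a metric, and one query reveals one entry. The notation $\tO$ hides factors polylogarithmic in $n$. ``With high probability'' means with failure probability at most $n^{-c}$, for any desired constant $c$.

\paragraph{Sublinear MIS.}
Given an order $\pi$ of the vertices of a graph, the greedy algorithm takes every vertex that has no previously taken neighbor. The result is a maximal independent set, denoted $\RGMIS(\pi)$. Local access to this set for a random $\pi$ goes back to Nguyen and Onak~\cite{NO08} and to Yoshida, Yamamoto and Ito~\cite{YYI09}. In the matrix model, Mahabadi, Roghani, Tarnawski and Vakilian~\cite{MRTV26a} estimated its size within a factor $1+\eps$ in $\tO(n^{3/2}/\eps^2)$ time. Mahabadi and Tarnawski~\cite{MT26}, and independently Kiss and Kooroshnezhad~\cite{KK26}, reduced this to $\tO(n^{4/3}/\eps^2)$. Whether $\tO(n)$ time suffices is asked in~\cite{MT26}.

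\paragraph{First contribution.}
We determine the complexity of random-greedy estimation in both $n$ and $\eps$. The upper bound needs only a different choice of one parameter in~\cite{MT26}.

\begin{theorem}[MIS size estimation]\label{thm:mis}
For every $\eps\in(0,1)$ there is an algorithm that runs in $\tO(\min\{n^2,(n/\eps)^{4/3}\})$ time and outputs a permutation $\pi$ and a number $\widehat M$ that, with high probability, satisfy
\begin{equation}\label{eq:guarantee}
|\RGMIS(\pi)|\le\widehat M\le(1+\eps)\,|\RGMIS(\pi)|.
\end{equation}
\end{theorem}

The new part is the matching lower bound. An \emph{$R$-order estimator} receives $R$ independent uniform permutations and queries the matrix adaptively. It then outputs one of the permutations, $\pi$, and a number $\widehat M$. On every graph, \eqref{eq:guarantee} must hold with probability at least $2/3$. The algorithms of~\cite{MT26} and of Theorem~\ref{thm:mis} have this form with $R=O(\log n)$.

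\begin{theorem}[MIS lower bound]\label{thm:lb}
If $n\ge2$ and $10^5\sqrt{R\ln n/n}\le\eps\le1$, then every $R$-order estimator makes $\Omega\big(R^{-1/3}(n/(\eps\ln n))^{4/3}\big)$ queries in the worst case.
\end{theorem}

At the smallest admissible $\eps$ and polylogarithmic $R$ the bound is $\widetilde\Omega(n^2)$, so the two theorems match for all $\eps$. We do not lower the exponent $4/3$; we show that random orders cannot lower it. Theorem~\ref{thm:lb} does not cover algorithms that build their order by looking at the graph.

\paragraph{Sublinear Steiner Forest.}
The input is a metric $(V,d)$ on $n$ points and demand pairs $(s_1,t_1),\dots,(s_k,t_k)$. We write $\OPT$ for the least weight of a forest that connects each pair. Offline, moat growing gives a $2$-approximation~\cite{AKR95,GW95}, and slightly better ratios are now known~\cite{AGH25,GT25}. With distance queries, \cite{MRTV26a} estimated $\OPT$ within a factor $O(\log k)$ in $\tO(n^{3/2})$ time, and \cite{MT26} obtained the same factor in $\tO(k)$ time. To our knowledge no $o(\log k)$-approximation with $o(n^2)$ queries was known. Finding one is the other question posed in~\cite{MT26}.

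\paragraph{Second contribution.}
Our main result removes the logarithmic factor and keeps the near-linear running time.

\begin{theorem}[Steiner Forest]\label{thm:sf}
There is an absolute constant $\alpha$ and an algorithm that, given the $k$ demand pairs and query access to $d$, runs in $\tO(k)$ time and with high probability outputs a number between $\OPT$ and $\alpha\cdot\OPT$.
\end{theorem}

Our proof gives $\alpha=4\cdot10^5$; we have not tried to optimize it. Every approximation needs $\Omega(k)$ time~\cite{MRTV26a}, and every constant factor below $2$ needs $n^{3/2-o(1)}$ queries already for Steiner Tree~\cite{MRTV26b}. Theorem~\ref{thm:sf} is therefore optimal up to the value of $\alpha$ and logarithmic factors in the time.

\paragraph{Related techniques.}
We use a timed version of moat growing~\cite{GKPR03}. The idea of keeping a terminal active for a time set by its own demand, which makes the process monotone in the instance, is due to K\"onemann, Leonardi and Sch\"afer~\cite{KLS05}. Counting components by sampling while ignoring the large ones comes from MST estimation~\cite{CRT05,CS09}. Our nets are local minima in the style of Luby~\cite{Lub86}, and another implicit net appears in~\cite{MRTV26b}. Our hierarchy of balls is modeled on net-trees~\cite{KL04,HM06}, and treating dense regions separately is in the spirit of~\cite{BGK12}.

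\section{Technical Overview}

\subsection{Why random orders need $n^{4/3}$ queries}
Take a random bipartite graph of density $p$ in which each vertex falls on the left with probability $(1+\delta)/2$. Greedy selects vertices from the two sides at rates that both decay, but whose difference is a martingale. It starts at $\delta$ and drifts by only about $\sqrt p$. Once $\delta$ exceeds $1/(np)$ by a logarithmic factor, the left side takes over and the MIS has size $\Theta(\delta n)$. So an estimator must learn $\delta$ up to about $\eps\delta$, provided that $\eps\delta\gtrsim\sqrt p$. This takes about $(\eps\delta)^{-2}$ samples of vertex sides, and a query yields a sample only with probability $p$. The constraints balance at $p\approx(\eps/n)^{2/3}$, which gives $p^{-2}\approx(n/\eps)^{4/3}$ queries.

\subsection{Steiner Forest via compressed moats}
Earlier estimators price each distance scale separately. They lose $\log k$ because they cannot tell whether different scales use the same edges. Moat growing does detect this: edges shrunk at fine scales become shortcuts at coarse ones. We would thus like to count moats at each scale by exploring the moats of a few sampled terminals. However, one moat can contain nearly all terminals and can depend on all finer scales.

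We explore a compressed version of the moat instead. Give each net point of scale $\tau$ a mass of $\tau$; the total mass is $\tO(\OPT)$. Starting from a sampled terminal, we subdivide balls recursively. At scale $\tau$ we keep only points sampled in proportion to mass, about one per $\tau/\mathrm{polylog}\,n$ units. Each ball is then of one of three kinds.
\begin{itemize}
\item Its mass is far below its radius. We may miss it, but its contribution is negligible.
\item Its mass is far above its radius. We do not look inside, and instead let its center grow a moat that swallows it. Few disjoint balls are this heavy, so the extra growth is cheap.
\item Otherwise it has polylogarithmically many children, and we recurse.
\end{itemize}
The balls of one scale overlap little, so the whole hierarchy takes $\tO(k)$ time to build.

Different explorations compress the metric differently, and none simulates a fixed process exactly. We bound all of them from both sides. Compressed moats are large enough to follow a tour of each optimal tree, so there are not too many of them. They are also contained in the moats of one reference process that builds a feasible forest, so there are not too few.

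\section{Tight Bounds for Random-Greedy MIS}

\subsection{The prefix estimator and its known bounds}
The algorithm of~\cite{MT26} runs greedy explicitly on the first $L$ vertices of the order. Its analysis holds for every $L$.

\begin{theorem}[{\cite[Lemma 3.3, Proposition 3.8, Lemma 3.9]{MT26}}]\label{thm:trial}
For all $L\in\{1,\dots,n\}$ and $\eps\in(0,1)$ there is a procedure that draws a uniform $\pi$ and outputs $\widehat M$ satisfying \eqref{eq:guarantee} with high probability. Conditioned on an event of probability at least $1-n^{-13}$, its expected running time is $O(L^2+\eps^{-2}n^2\log^2(2n)/L)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
If $\eps\le n^{-1/2}$, read the whole matrix. Otherwise take $L=\lceil(n/\eps)^{2/3}\rceil\le n$, which makes the time bound $\tO((n/\eps)^{4/3})$. As in~\cite{MT26}, run $O(\log n)$ independent copies, stop each at a large constant times this bound, and return the first one that finishes. With high probability some copy finishes, by Markov's inequality, and no copy returns an inaccurate value, by a union bound.
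\end{proof}

\subsection{The hard distribution}
Set
\[
p=\Big(\frac{\eps\ln n}{100\,n\sqrt R}\Big)^{2/3},\qquad
\gamma=100\sqrt{Rp},\qquad
\delta_0=\frac{10\ln n}{np},\qquad
\delta_1=\delta_0+40\gamma .
\]
Then $\gamma=\eps\delta_0/10$. The hypothesis of Theorem~\ref{thm:lb} gives $100\ln n/n\le p\le1/2$, so $\delta_0\le1/10$ and $\delta_1\le1/2$.

For $\delta\in\{\delta_0,\delta_1\}$, draw a graph from $\mathcal G(\delta)$ as follows. Each vertex is independently \emph{left} with probability $(1+\delta)/2$ and \emph{right} otherwise. Each pair of vertices has an independent coin that shows heads with probability $p$. A pair is an edge if its coin shows heads and its vertices are on different sides.

Fix an order $\pi$ and reveal the graph along it. Let $a_t$ and $b_t$ count the left and right vertices that greedy selects among the first $t$. Given the past, step $t+1$ selects a left vertex with probability $x_t$ and a right vertex with probability $y_t$, where
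\[
x_t=\tfrac{1+\delta}2(1-p)^{b_t},\qquad y_t=\tfrac{1-\delta}2(1-p)^{a_t}.
\]

\begin{lemma}[the imbalance is conserved]\label{lem:mart}
For every $t\le n$ we have $\E(x_t-y_t-\delta)^2\le p$. Moreover, $\E(a_n-b_n-\delta n)^2\le4n^2p$.
\end{lemma}
\begin{proof}
The difference $x_t-y_t$ starts at $\delta$. It rises by $py_t$ with probability $x_t$ and falls by $px_t$ with probability $y_t$. So it is a martingale, and one step has conditional variance $p^2x_ty_t(x_t+y_t)\le p^2x_ty_t$. Since $\E[x_t-x_{t+1}]=p\,\E[x_ty_t]$, telescoping gives $\sum_t\E[x_ty_t]\le1/p$. This proves the first bound.

Next, $a_n-b_n-\delta n$ is the sum of $\sum_{t<n}(x_t-y_t-\delta)$ and a martingale with $n$ steps, each of variance at most $1$. These two terms have $L^2$ norms at most $n\sqrt p$ and $\sqrt n\le n\sqrt p$.
\end{proof}

Let $p'=-\ln(1-p)\ge p$ and $F(\delta)=\delta n+\frac2{p'}\ln\frac{1+\delta}{2\delta}$.

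\begin{lemma}[size of the greedy set]\label{lem:size}
With probability at least $1-1/(2000R)$, the size of $\RGMIS(\pi)$ is within $2\gamma n$ of $F(\delta)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mart} and Chebyshev's inequality, with this probability both $|x_n-y_n-\delta|\le\gamma$ and $|a_n-b_n-\delta n|\le\gamma n$. Then $a_n\ge0.9\,\delta_0n$, so $y_n\le e^{-pa_n}\le n^{-9}\le\gamma$. Hence $\delta-\gamma\le x_n\le\delta+2\gamma$, and $|\ln(x_n/\delta)|\le2\gamma/\delta_0$. Because $b_n=\frac1{p'}\ln\frac{1+\delta}{2x_n}$,
\[
\Big|b_n-\frac1{p'}\ln\frac{1+\delta}{2\delta}\Big|\le\frac{2\gamma}{p\delta_0}=\frac{\gamma n}{5\ln n}\le\frac{\gamma n}2 .
\]
The size of the greedy set is $(a_n-b_n)+2b_n$, and the lemma follows.
\end{proof}

\subsection{The query lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:lb}]
On $[\delta_0,\delta_1]$ we have $F'\ge n-2/(p\delta_0)\ge n/2$, so $F(\delta_1)\ge F(\delta_0)+20\gamma n$. Also $F(\delta_0)\le\delta_0n+2\ln n/p=1.2\,\delta_0n$, so $\eps F(\delta_0)\le12\gamma n$. With probability at least $1-1/2000$, the conclusion of Lemma~\ref{lem:size} holds for all $R$ orders. On this event, a correct output is at most $F(\delta_0)+16\gamma n$ under $\mathcal G(\delta_0)$, and at least $F(\delta_0)+18\gamma n$ under $\mathcal G(\delta_1)$. The estimator therefore identifies $\delta$ with probability at least $2/3-1/2000$ in each case.

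Suppose that it makes at most $q$ queries. We simulate it using independent Bernoulli samples of mean $(1+\delta)/2$. When a new pair is queried, we flip its coin ourselves. On tails we answer ``no edge''. On heads we use samples to fix the sides of the two vertices, unless they are fixed already, and answer accordingly. The expected number of samples used is at most $2pq$. If we give up beyond $200pq$ samples, we still identify $\delta$ with probability above $0.65$ in each case.

The two means lie in $[1/2,3/4]$ and differ by $20\gamma$, so one sample has Kullback--Leibler divergence $O(\gamma^2)$. Pinsker's inequality gives $pq\gamma^2=\Omega(1)$. Thus $q=\Omega(1/(Rp^2))$, which is the claimed bound.
\end{proof}

\section{Steiner Forest via Compressed Moats}

We may assume that $n\ge2$, that $k\le n^2$, and that $X=\max_jd(s_j,t_j)$ is positive. Note that $X\le\OPT$. Define
\[
\tau_i=10^iX/k,\qquad L=\lfloor\log_{10}k\rfloor,\qquad
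\Lambda=\lceil c_0\log n\rceil,\qquad K=\Lambda^3,\qquad Q=\Lambda^7,
\]
where $c_0$ is a sufficiently large constant. Then $\tau_L\le X<\tau_{L+1}$ and $L+1\le\Lambda$. As in~\cite{MRTV26a,MT26}, we set aside the demands shorter than $\tau_0$, which cost at most $X$ in total. For $0\le i\le L$, let $A_i$ be the set of endpoints of demands of length at least $\tau_i$, and let $A=A_0$. Balls are taken inside $A$, that is, $B(x,r)=\{v\in A:d(x,v)\le r\}$. A set is \emph{$\rho$-separated} if its pairwise distances exceed $\rho$. We write $z^+=\max\{z,0\}$.

Fix an optimal forest and let $c(T)$ be the cost of its tree $T$. If $T$ meets $A_i$, then $c(T)\ge\tau_i$. Any set of vertices of $T$, listed in depth-first order, forms a path of length at most $2c(T)$. Consequently,
\begin{equation}\label{eq:pack}
\text{for $\rho\le c(T)$, a $\rho$-separated subset of $T$ has at most $3c(T)/\rho$ points.}
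\end{equation}

\subsection{Moat growing}
A \emph{run} is given by a graph $H$ on a subset of $A$, sets of \emph{sources} $\Sigma_0,\Sigma_1,\ldots\subseteq V(H)$, and a \emph{speed} $g$. The edges of $H$ start with lengths $w_0=d$. Let $D_i$ be the shortest-path distance in $H$ under $w_i$, and let $\delta_i(x)=\min_{s\in\Sigma_i}D_i(s,x)$. \emph{Level $i$} of the run sets
\begin{equation}\label{eq:grow}
w_{i+1}(xy)=\big(w_i(xy)-(g\tau_i-\delta_i(x))^+-(g\tau_i-\delta_i(y))^+\big)^+ .
\end{equation}
One level is thus one call of Dijkstra's algorithm. A \emph{moat} is a connected component of the subgraph on $V(H)$ formed by the edges of length zero.

\begin{lemma}[one level]\label{lem:level}
\textup{(i)} If $s\in\Sigma_i$, then $D_{i+1}(s,x)\le(D_i(s,x)-g\tau_i)^+$ for every $x$.
\textup{(ii)} After level $i$, the moat of $x$ meets $\Sigma_i$ if and only if $\delta_i(x)\le g\tau_i$.
\end{lemma}
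\begin{proof}
Let $yz$ be an edge of a $w_i$-shortest path from $s$ to $x$, with $y$ before $z$. Since $\delta_i(y)\le D_i(s,y)$, its new length is at most $(D_i(s,z)-g\tau_i)^+-(D_i(s,y)-g\tau_i)^+$. Summing along the path gives (i), and (i) gives the ``if'' part of (ii). Conversely, an edge $yz$ with $\delta_i(y)\le g\tau_i<\delta_i(z)$ has $w_i(yz)>g\tau_i-\delta_i(y)$. It therefore keeps a positive length.
\end{proof}

The next lemma is the standard primal-dual analysis~\cite{AKR95,GW95}, adapted to our notation.

\begin{lemma}[moats pay for a forest]\label{lem:pd}
Consider a run on the complete graph on $A$, with $g\ge10$ and $\Sigma_i\supseteq A_i$ for $0\le i\le L$. Let $a_i$ be the number of moats that meet $\Sigma_i$ just before level $i$. Then $\OPT\le X+2g\sum_{i=0}^L\tau_ia_i$.
\end{lemma}
\begin{proof}
Make level $i$ continuous by replacing $g\tau_i$ in \eqref{eq:grow} with a time $t\in[0,g\tau_i]$. Call a moat \emph{active} if it meets $\Sigma_i$. Lemma~\ref{lem:level}(ii) holds at every time $t$, by the same proof. So an edge of positive length shrinks at a rate equal to the number of its endpoints in active moats.

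Build a forest by adding each edge that reaches length zero, unless it closes a cycle. A demand of length in $[\tau_j,\tau_{j+1})$ lies within one moat after level $j$, by Lemma~\ref{lem:level}(i). So the forest connects all demands that were not set aside, and an inactive moat never separates one of them. Delete every edge that lies on the path of no such demand.

At any moment, the remaining edges that join different moats form a forest on the moats, and no inactive moat is a leaf of it. The degrees of the active moats therefore sum to at most twice their number, hence to at most $2a_i$. Integrating over time bounds the cost of the remaining edges by $2g\sum_i\tau_ia_i$. The short demands add at most $X$.
\end{proof}

\subsection{Nets and samples}
Draw a uniformly random order of $A$; the word ``first'' will refer to it. For $v\in A_j$ let
\[
B_j(v)=A_j\cap B(v,\tau_j/\Lambda),\qquad \omega_j(v)=1/|B_j(v)|,
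\]
and define the \emph{net} $N_j=\{v\in A_j: v\text{ is the first point of }B_j(v)\}$.

For $0\le j\le i\le L$ and $v\in A_j$, \emph{mark} the triple $(v,j,i)$ independently with probability $\min\{1,K\tau_j/\tau_i\}$. The \emph{sample} $S_i$ consists of the points $v$ such that, for some $j\le i$, we have $v\in N_j$ and $(v,j,i)$ is marked. In particular, $N_i\subseteq S_i$. The algorithm stores the order and the marks, but it never lists a whole net or sample. For the analysis we use a \emph{mass} $\mu_i$ and a \emph{load} $\nu_i$, both extended additively to sets:
\[
\mu_i(v)=\sum_{j\le i}\tau_j\one[v\in N_j],\qquad
\nu_i(v)=\sum_{j:\ (v,j,i)\text{ marked}}\big(\omega_j(v)+\one[v\in N_j]\big).
\]

\begin{lemma}[nets and samples]\label{lem:nets}
For every $j$ we always have $|N_j|+\sum_{v\in A_j}\omega_j(v)\le9\Lambda\,\OPT/\tau_j$. With high probability, the following hold for all $i$ and $j$.
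\begin{enumerate}[label=\textup{(\alph*)}]
\item Every point of $A_j$ is within distance $\tau_j$ of $N_j$.
\item If $v\in A_j$ and a ball $U$ centered in $A$ contains $B_j(v)$, then the first $2\Lambda|U|\omega_j(v)$ points of $U$ include a point of $B_j(v)$.
\item $\nu_i(A)\le20K\Lambda^2\,\OPT/\tau_i$.
\item If $v\in A$ and $S_i\cap B(v,\tau_i)=\varnothing$, then $\mu_i(B(v,\tau_i))\le\Lambda\tau_i/K$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $N_j$ is $(\tau_j/\Lambda)$-separated, so \eqref{eq:pack} gives $|N_j|\le3\Lambda\,\OPT/\tau_j$. A maximal $(\tau_j/2\Lambda)$-separated subset of $A_j$ splits $A_j$ into at most $6\Lambda\,\OPT/\tau_j$ clusters of diameter at most $\tau_j/\Lambda$. On each cluster, $\omega_j$ sums to at most $1$. This proves the first statement.

For (a), generate the order from independent uniform ranks in $[0,1]$. Starting at $v\in A_j$, repeatedly move from the current point $x$ to the first point of $B_j(x)$, until a point of $N_j$ is reached. Reveal ranks only when they are needed. The current point always has the smallest revealed rank, say $r$. Given that another move occurs, the new rank is a minimum of fresh uniform ranks conditioned to be below $r$, so its mean is at most $r/2$. By Markov's inequality, the probability of making $\Lambda$ moves and arriving at a rank above $2^{-\Lambda/2}$ is at most $2^{-\Lambda/2}$. With high probability all ranks exceed $2^{-\Lambda/2}$. So every walk makes fewer than $\Lambda$ moves, each of length at most $\tau_j/\Lambda$.

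Statement (b) fails for given $v,j,U$ with probability at most $e^{-\Lambda}$, and there are at most $n^2$ distinct balls.

For (c) and (d), condition on the order. Then $\nu_i(A)$ is a sum of independent terms in $[0,2]$, with mean at most $9K\Lambda^2\OPT/\tau_i$. Since $\OPT\ge\tau_i$, a Chernoff bound gives (c). A fixed set $U$ avoids $S_i$ with probability at most $\exp(-K\mu_i(U)/\tau_i)$, and a union bound gives (d).
\end{proof}

From now on we fix an order and marks for which (a)--(d) hold.

\subsection{The local exploration}
A \emph{node} is a pair $(x,i)$ with $x\in A$ and $0\le i\le L+1$. Its \emph{ball} is $B(x,4\tau_i)$.

Let $i\ge1$, and suppose we have this ball $U$ as a list sorted in the random order. We try to compute $S_{i-1}\cap B(x,3\tau_i)$ as follows. For each marked triple $(v,j,i-1)$ with $v\in B(x,3\tau_i)$, scan $U$ up to the first point of $B_j(v)$. Since $B_j(v)\subseteq U$, this decides whether $v\in N_j$.

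The node is \emph{heavy} if these scans need more than $2\Lambda Q|U|$ steps in total, or if $|S_{i-1}\cap B(x,3\tau_i)|>Q$. Otherwise it is \emph{light}. By stopping early, we can \emph{process} a node in $\tO(|U|)$ time: we decide whether it is heavy and, if it is light, obtain the set. Lemma~\ref{lem:nets}(b) shows that
\begin{equation}\label{eq:heavy}
(x,i)\text{ is heavy}\quad\Longrightarrow\quad\nu_{i-1}(B(x,3\tau_i))>Q .
\end{equation}
The \emph{children} of a light node $(x,i)$ are the nodes $(y,i-1)$ with $y\in S_{i-1}\cap B(x,2\tau_i)$. Heavy nodes have no children. Nodes $(x,0)$ are light and have no children.

\medskip\noindent
\textbf{Procedure $\Explore(u,h)$}, for $0\le h\le L$ and $u\in N_h$.
\begin{enumerate}[itemsep=1pt]
\item Set $Y=\{u\}$.
\item If $|Y|>Q$, or if $(y,h+1)$ is heavy for some $y\in Y$, \emph{abort} and return $0$.
\item Let $\cH$ consist of the nodes $(y,h+1)$ with $y\in Y$ and all their descendants. Let $H$ be the graph on the points of these nodes, in which the point of each parent is joined to the points of its children.
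\item For $0\le i\le h$, let $\Sigma_i$ consist of $V(H)\cap A_i$ and the points $x$ of the heavy nodes $(x,i)\in\cH$. Run levels $0,\dots,h$ on $H$ at speed $600$. Let $\cM$ be the resulting moat of $u$.
\item If some $y\in\cM\setminus Y$ has $(y,h)\in\cH$, add one such $y$ to $Y$ and go to step 2.
\item Return $1$ if $u$ is the first point of $Y\cap N_h$, and $0$ otherwise.
\end{enumerate}
Step 6 needs no further queries, because the triples $(y,h,h)$ with $y\in A_h$ are always marked. Let $e(u,h)$ be the returned value. The quantity we will estimate is
\[
W=\sum_{h=0}^L\tau_h\sum_{u\in N_h}e(u,h).
\]

\begin{lemma}[cost of an exploration]\label{lem:time}
$\Explore(u,h)$ takes $\tO(k)$ time.
\end{lemma}
\begin{proof}
There are at most $Q+1$ iterations, so it suffices to bound one. We build $\cH$ from the top down and process each distinct node once. The balls of the top nodes are found by scanning $A$. The ball of a child is contained in the ball of its parent, so it is found by filtering that list. A node has at most $Q$ children, so a node with ball $U$ costs $\tO(|U|)$ in all.

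We claim that a point $z$ lies in at most $Q$ balls of nodes of $\cH$ of any one level $i$. For $i=h+1$ this follows from $|Y|\le Q$. For $i\le h$, take one node $(y,i)\in\cH$ whose ball contains $z$, and a parent $(x,i+1)$ of it. Any node $(y',i)\in\cH$ whose ball contains $z$ has $y'\in S_i$ and $d(x,y')\le2\tau_{i+1}+8\tau_i\le3\tau_{i+1}$. The parent is light, so there are at most $Q$ such $y'$.

Hence $\cH$ is built in $\tO(k)$ time. The graph $H$ has $\tO(k)$ edges, so step 4 also takes $\tO(k)$ time.
\end{proof}

\subsection{The upper bound: compressed moats follow the optimum}
Fix a tree $T$ of the optimal forest that meets $A$, and let $t$ be the largest level such that $T$ meets $A_t$. For $i\le t$, call $v\in T\cap A$ \emph{$i$-sparse} if $S_i\cap B(v,\tau_i)=\varnothing$. Call it \emph{sparse} if it is $i$-sparse for some $i\le t$.

\begin{lemma}[sparse points]\label{lem:sparse}
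The sparse points of $T$ contribute at most $c(T)$ to $W$.
\end{lemma}
\begin{proof}
If $u\in N_h$ is $i$-sparse, then $i>h$, by Lemma~\ref{lem:nets}(a) and $N_i\subseteq S_i$. So an $i$-sparse point $u$ contributes at most $\mu_i(u)$. By \eqref{eq:pack}, the $i$-sparse points are covered by at most $3c(T)/\tau_i$ balls of radius $\tau_i$ centered at $i$-sparse points. By Lemma~\ref{lem:nets}(d), their total mass is at most $3\Lambda c(T)/K$. Summing over $i$ gives at most $3\Lambda^2c(T)/K\le c(T)$.
\end{proof}

List the other points of $T\cap A$ in depth-first order, and call this sequence the \emph{line}. For each $v$ on the line and each $i\le t$, fix a representative $\phi_i(v)\in S_i\cap B(v,\tau_i)$. We choose it in $N_i$ if $v\in A_i$, and equal to $v$ if $v\in N_i$. Call $v$ an \emph{$i$-stop} if $v\in A_i$ or the node $(\phi_i(v),i)$ is heavy. Every point of the line is a $0$-stop.

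We now shrink the gaps between consecutive points of the line. Initially each gap has the length $m_0$ given by the distance between its ends. Write $m_i[a,b]$ for the total $m_i$-length of the gaps between $a$ and $b$. For $i=0,\dots,t$, obtain $m_{i+1}$ from $m_i$ as follows. Between every two consecutive $i$-stops $a$ and $b$, shorten the gaps in any way so that $m_{i+1}[a,b]=(m_i[a,b]-\tau_i)^+$. Leave all other gaps unchanged. This process has the property that
\begin{equation}\label{eq:loss}
m_i[a,b]\le m_{i+1}[a,b]+\tau_i\quad\text{whenever no $i$-stop lies strictly between $a$ and $b$.}
\end{equation}
The key lemma says that an exploration can cross every stretch that has shrunk to zero.

\begin{lemma}[following the line]\label{lem:follow}
Let $u,v\in N_h$ lie on the line, with $m_{h+1}[u,v]=0$. If $\Explore(u,h)$ does not abort, then it ends with $v\in Y$.
\end{lemma}
\begin{proof}
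Let $Y$, $\cH$, $\Sigma_i$, $D_i$ and $\cM$ refer to the last iteration. Let $u=z_0,z_1,\dots,z_r=v$ be the points of the line from $u$ to $v$. By \eqref{eq:loss}, consecutive ones are at distance at most $\sum_{i\le h}\tau_i\le2\tau_h$. We show by induction on $s$ that $\phi_h(z_s)\in Y$. This suffices, since $\phi_h(v)=v$. The case $s=0$ is clear, so let $s\ge1$ and assume the statement for $z_0,\dots,z_{s-1}$.

\textbf{Representatives in $H$.}
For $z\in\{z_0,\dots,z_{s-1}\}$, let $f(z)$ be the largest $i\le h$ for which $z$ is an $i$-stop. Set $f(z_s)=h$, and put $\psi(z)=\phi_{f(z)}(z)$. The node $(u,h)$ is a child of $(u,h+1)$. For $1\le j\le s$, the node $(\phi_h(z_j),h)$ is a child of $(\phi_h(z_{j-1}),h+1)$, because their points are within distance $4\tau_h$. For $f(z)<i\le h$, the node $(\phi_i(z),i)$ is light and has $(\phi_{i-1}(z),i-1)$ as a child. Therefore
\[
(\phi_i(z),i)\in\cH\ \text{ for }f(z)\le i\le h,\qquad\text{and}\qquad
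\psi(z)\in\Sigma_{f(z)}\ \text{ for }z\ne z_s .
\]

Let $a$ precede $b$ in $z_0,\dots,z_s$. Call $[a,b]$ an \emph{$i$-interval} if $f(a),f(b)\ge i$ and $f(z)<i$ for all $z$ strictly between them. Note that \eqref{eq:loss} applies to every $i$-interval. We claim that for $0\le i\le h$, every $i$-interval satisfies
\begin{equation}\label{eq:claim}
D_i(\psi(a),\psi(b))\le150\,\big(m_i[a,b]+\tau_{f(a)}+\tau_{f(b)}+\tau_i\big).
\end{equation}

\textbf{Level $0$.}
Here $a$ and $b$ are consecutive. Let $\ell=d(a,b)=m_0[a,b]$, and let $j$ be the least index with $j\ge f(a),f(b)$ and $\ell\le2\tau_j$. Then $j\le h$ and $\tau_j\le\max\{\tau_{f(a)},\tau_{f(b)},5\ell\}$. Put $x=\phi_{j+1}(a)$ if $j<h$, and $x=\phi_h(a)\in Y$ if $j=h$. In both cases $(x,j+1)$ is a light node of $\cH$. The points $\phi_j(a)$ and $\phi_j(b)$ are within distances $11\tau_j$ and $13\tau_j$ of $x$, so both belong to children of this node. The chains of representatives from $\phi_j(a)$ down to $\psi(a)$, and from $\phi_j(b)$ down to $\psi(b)$, each have length at most $\sum_{i<j}(\tau_{i+1}+\tau_i)\le2\tau_j$. Thus $D_0(\psi(a),\psi(b))\le28\tau_j$, which implies \eqref{eq:claim}.

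\textbf{From level $i$ to level $i+1\le h$.}
Cut an $(i+1)$-interval $[a,b]$ at its interior points with $f=i$. The pieces are $i$-intervals. By \eqref{eq:claim} and \eqref{eq:loss}, each piece $[a',b']$ satisfies
\[
D_i(\psi(a'),\psi(b'))\le150\,\big(m_{i+1}[a',b']+\tau_{f(a')}+\tau_{f(b')}+2\tau_i\big).
\]
If there is only one piece, we are done, because $D_{i+1}\le D_i$ and $2\tau_i\le\tau_{i+1}$.

Otherwise every piece has an end with $f=i$, whose image under $\psi$ is in $\Sigma_i$. By Lemma~\ref{lem:level}(i), level $i$ lowers the distance across the piece by $600\tau_i$ or to zero. What remains is at most $150\,m_{i+1}[a',b']$, plus $150\tau_{f(a)}$ for the first piece and $150\tau_{f(b)}$ for the last. Adding up the pieces proves \eqref{eq:claim} for $i+1$.

\textbf{Level $h$.}
Cut $[z_0,z_s]$ into $h$-intervals $[a,b]$. Each has $m_{h+1}[a,b]=0$, so \eqref{eq:loss} and \eqref{eq:claim} give $D_h(\psi(a),\psi(b))\le600\tau_h$. Since $\psi(a)\in\Sigma_h$, we get $D_{h+1}(\psi(a),\psi(b))=0$. Hence $\psi(z_s)=\phi_h(z_s)$ lies in the moat $\cM$ of $\psi(z_0)=u$. Its level-$h$ node is in $\cH$ and step 5 added nothing, so $\phi_h(z_s)\in Y$.
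\end{proof}

\begin{lemma}\label{lem:upper}
$W\le5\,\OPT$.
\end{lemma}
\begin{proof}
Let $o_h$ be the number of pairs of consecutive $h$-stops $a,b$ with $m_{h+1}[a,b]>0$. Each such pair removes exactly $\tau_h$ from the length of the line, so $\sum_{h\le t}\tau_ho_h\le2c(T)$. These pairs split the $h$-stops into at most $o_h+1$ blocks, each of $m_{h+1}$-length zero. By Lemma~\ref{lem:follow}, only the first point of $N_h$ in a block, in the random order, can have $e(u,h)=1$. So the line contributes at most $2c(T)+\sum_{h\le t}\tau_h\le4c(T)$ to $W$. Add Lemma~\ref{lem:sparse} and sum over all trees.
\end{proof}

\subsection{The lower bound: compressed moats pay for a forest}
For $1\le i\le L$, let $Z_i$ be a maximal $6\tau_i$-separated subset of $\{x\in A:(x,i)\text{ is heavy}\}$, and let $Z_0=\varnothing$. The balls of radius $3\tau_i$ around the points of $Z_i$ are disjoint. So \eqref{eq:heavy} gives $|Z_i|\le\nu_{i-1}(A)/Q$.

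The \emph{reference run} uses the complete graph on $A$, the sources $A_i\cup Z_i$, and speed $700$. It serves only the analysis, and we mark its quantities with a star.

\begin{lemma}[containment]\label{lem:contain}
Let $u\in N_h$, and let $\cM^*$ be the moat of $u$ after level $h$ of the reference run. Every point $y$ that $\Explore(u,h)$ puts in $Y$ satisfies $B(y,3\tau_{h+1})\subseteq\cM^*$. If the exploration aborts, then $\nu_h(\cM^*)>Q$.
\end{lemma}
\begin{proof}
Fix an iteration. We show by induction that $w_i^*\le w_i$ on the edges of $H$ for $i\le h+1$; for $i=0$ the two are equal. Every point of $\Sigma_i$ is within distance $6\tau_i$ of $A_i\cup Z_i$, and $w_i^*\le d$. So $w_i^*\le w_i$ implies $\delta_i^*\le\delta_i+6\tau_i$ on $V(H)$, and then \eqref{eq:grow} gives $w_{i+1}^*\le w_{i+1}$. In particular, $\cM\subseteq\cM^*$.

Since $u\in\Sigma_h$, Lemma~\ref{lem:level}(ii) shows that every $y\in\cM$ has $\delta_h(y)\le600\tau_h$. Thus every $y$ put in $Y$, including $u$, lies in $\cM^*$ and has $\delta_h^*(y)\le606\tau_h$. Level $h$ of the reference run then shortens all edges at $y$ by at least $94\tau_h$ or to zero. As $3\tau_{h+1}=30\tau_h$, the first statement follows.

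An abort means either that $Y\subseteq S_h\cap\cM^*$ has more than $Q$ points, or that some $(y,h+1)$ with $y\in Y$ is heavy. In the first case use $\nu_h\ge1$ on $S_h$, and in the second use \eqref{eq:heavy}.
\end{proof}

\begin{proposition}\label{prop:sandwich}
$\OPT/28000\le X+W\le6\,\OPT$.
\end{proposition}
\begin{proof}
The upper bound is Lemma~\ref{lem:upper} together with $X\le\OPT$.

For the lower bound, let $b_h$ be the number of reference moats that meet $A_h$ after level $h$. Each of them meets $N_h$, by Lemmas~\ref{lem:nets}(a) and~\ref{lem:level}(i). If such a moat has load $\nu_h$ at most $Q$, then its first point $u$ of $N_h$ has $e(u,h)=1$, by Lemma~\ref{lem:contain}. Therefore
\[
b_h\le\sum_{u\in N_h}e(u,h)+\nu_h(A)/Q .
\]
Apply Lemma~\ref{lem:pd} to the reference run. We have $a_0\le2k$, and $a_i\le b_{i-1}+|Z_i|$ for $i\ge1$ because $A_i\subseteq A_{i-1}$. With Lemma~\ref{lem:nets}(c),
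\[
\sum_{i=0}^L\tau_ia_i\le2X+10W+\sum_{i=1}^L\frac{2\tau_i\,\nu_{i-1}(A)}Q\le2X+10W+\frac{400\,\OPT}{\Lambda}.
\]
Hence $\OPT\le2801X+14000W+560000\,\OPT/\Lambda$. For large $c_0$ the last term is at most $\OPT/2$.
\end{proof}

\subsection{The algorithm}
It remains to estimate $W$. To set the sampling rate we use the earlier estimator as a black box.

\begin{theorem}[{\cite[Theorem 1.3]{MT26}}]\label{thm:rough}
In $\tO(k)$ time one can compute a number $\Gamma$ such that, with high probability, $\OPT\le\Gamma\le O(\log(2k))\cdot\OPT$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
Compute $X$, and output $0$ if $X=0$. Otherwise compute the sets $A_i$ and the number $\Gamma$, and draw the order and the marks. This takes $\tO(k)$ time. Condition on Lemma~\ref{lem:nets}(a)--(d) and on $\OPT\le\Gamma\le\Lambda\,\OPT$, all of which hold with high probability.

Using fresh randomness, \emph{pick} each pair $(v,h)$ with $v\in A_h$ independently with probability $q_h=\min\{1,K\tau_h/\Gamma\}$. For each picked pair, scan $A$ in order up to the first point of $B_h(v)$. If that point is $v$, then $v\in N_h$, and we call $\Explore(v,h)$. Let $\widehat W$ be the sum of $e(v,h)\,\tau_h/q_h$ over these calls. Output $56000\,(X+\widehat W)$.

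\emph{Correctness.}
We have $\E\widehat W=W$. The terms with $q_h=1$ are deterministic. The others are independent and at most $\Gamma/K\le\OPT/\Lambda^2$, so the variance is at most $5\,\OPT^2/\Lambda^2$. By Bernstein's inequality, $|\widehat W-W|\le\OPT/56000$ except with probability $2e^{-\Omega(\Lambda^2)}$. Proposition~\ref{prop:sandwich} then gives $\OPT/56000\le X+\widehat W\le7\,\OPT$. So the output lies between $\OPT$ and $4\cdot10^5\,\OPT$.

\emph{Complexity.}
By Lemma~\ref{lem:nets}(b) with $U=A$ and by Lemma~\ref{lem:time}, a picked pair costs $\tO(k)\cdot(\omega_h(v)+\one[v\in N_h])$. By the first statement of Lemma~\ref{lem:nets}, the second factor sums over the picked pairs to at most
\[
\sum_{h=0}^L\frac{K\tau_h}{\Gamma}\cdot\frac{9\Lambda\,\OPT}{\tau_h}\le9K\Lambda^2
\]
in expectation. By a Chernoff bound, the sum is at most $20K\Lambda^2$ with high probability. The running time is then $\tO(k)$, and halting at this bound makes it worst-case.
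\end{proof}

\section{Open questions}
\begin{itemize}
\item What is the best ratio for Steiner Forest in near-linear time? For Steiner Tree, $2+\eps$ is achievable~\cite{CS09}, and no constant below $2$ is~\cite{MRTV26b}.
\item Can the size of \emph{some} MIS be estimated with $n^{4/3-\Omega(1)}$ queries? In our hard instances the left side is, with high probability, an MIS of size about $n/2$. So orders that adapt to the graph may still help.
\end{itemize}

\section*{AI Disclosure}
This paper was written by an AI system. Its proofs have not been refereed or machine-checked.

\begin{thebibliography}{MRTV26b}
\small
\bibitem[AGH+25]{AGH25} A. Ahmadi, I. Gholami, M. Hajiaghayi, P. Jabbarzade, M. Mahdavi. Breaking a long-standing barrier: $2-\eps$ approximation for Steiner forest. arXiv:2504.11398, 2025.
\bibitem[AKR95]{AKR95} A. Agrawal, P. Klein, R. Ravi. When trees collide: an approximation algorithm for the generalized Steiner problem on networks. \emph{SIAM J. Comput.}, 1995.
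\bibitem[BGK12]{BGK12} Y. Bartal, L.-A. Gottlieb, R. Krauthgamer. The traveling salesman problem: low-dimensionality implies a polynomial time approximation scheme. STOC 2012.
\bibitem[CRT05]{CRT05} B. Chazelle, R. Rubinfeld, L. Trevisan. Approximating the minimum spanning tree weight in sublinear time. \emph{SIAM J. Comput.}, 2005.
\bibitem[CS09]{CS09} A. Czumaj, C. Sohler. Estimating the weight of metric minimum spanning trees in sublinear time. \emph{SIAM J. Comput.}, 2009.
\bibitem[GKPR03]{GKPR03} A. Gupta, A. Kumar, M. P\'al, T. Roughgarden. Approximation via cost-sharing: a simple approximation algorithm for the multicommodity rent-or-buy problem. FOCS 2003.
\bibitem[GT25]{GT25} A. Gupta, V. Traub. Steiner forest: a simplified better-than-2 approximation. arXiv:2511.18460, 2025.
\bibitem[GW95]{GW95} M. Goemans, D. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.}, 1995.
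\bibitem[HM06]{HM06} S. Har-Peled, M. Mendel. Fast construction of nets in low-dimensional metrics and their applications. \emph{SIAM J. Comput.}, 2006.
\bibitem[KK26]{KK26} Kiss and Kooroshnezhad, 2026. Cited as described in the concurrent-work paragraph of~\cite{MT26}.
\bibitem[KL04]{KL04} R. Krauthgamer, J. Lee. Navigating nets: simple algorithms for proximity search. SODA 2004.
\bibitem[KLS05]{KLS05} J. K\"onemann, S. Leonardi, G. Sch\"afer. A group-strategyproof mechanism for Steiner forests. SODA 2005.
\bibitem[Lub86]{Lub86} M. Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM J. Comput.}, 1986.
\bibitem[MRTV26a]{MRTV26a} S. Mahabadi, M. Roghani, J. Tarnawski, A. Vakilian. Sublinear metric Steiner forest via maximal independent set. SODA 2026. arXiv:2510.11627.
\bibitem[MRTV26b]{MRTV26b} S. Mahabadi, M. Roghani, J. Tarnawski, A. Vakilian. Tight bounds for sublinear metric Steiner tree. arXiv:2611.11986, 2026.
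\bibitem[MT26]{MT26} S. Mahabadi, J. Tarnawski. Improved sublinear algorithms for maximal independent set and metric Steiner forest. arXiv:2610.06053, 2026.
\bibitem[NO08]{NO08} H. Nguyen, K. Onak. Constant-time approximation algorithms via local improvements. FOCS 2008.
\bibitem[YYI09]{YYI09} Y. Yoshida, M. Yamamoto, H. Ito. An improved constant-time approximation algorithm for maximum matchings. STOC 2009.
\end{thebibliography}

\end{document}
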